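\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the near-critical survival estimate\\
for predator-prey dynamics on infinite trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bordenave determined, up to a polynomial factor, the survival probability of
the slightly supercritical chase-escape process on a Galton-Watson tree, and
of the birth-and-assassination process. We give a short proof of both
estimates, based on the variation of constants formula and on one explicit
comparison function. It uses no phase portrait and no prior knowledge that
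survival is possible, and the resulting bounds match up to a constant factor.
The same linear identity also gives the tail exponent of the subcritical total
progeny.
\end{abstract}

\noindent\textbf{Keywords:} chase-escape; birth-and-assassination; branching
processes. \quad \textbf{MSC:} 60J80.

\section{Introduction}

In the \emph{chase-escape process}, a population of preys invades a graph
while predators invade the sites held by the preys. Kordzakhia \cite{Kord}
located its phase transition on regular trees. Its large degree limit is the
\emph{birth-and-assassination (BA) process} of Aldous and Krebs \cite{AK}, see
also \cite{B08}. For both models, Bordenave \cite{B14} proved that the
survival probability vanishes at the critical point faster than any power, and
he identified the exponential rate. The purpose of this note is to give a
simpler proof of his theorem.

We use the vocabulary of epidemics: a vertex is susceptible (empty), infected
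(prey) or recovered (predator). Each infected vertex infects each susceptible
neighbor at rate $\lambda>0$, and each recovered vertex makes each infected
neighbor recover at rate $1$.

\paragraph{Chase-escape process on a tree}

Let $T$ be a Galton-Watson tree with root $\varnothing$, whose offspring
number $N$ has mean $d\in(1,\infty)$. Initially the root is infected, an extra
vertex attached to the root is recovered, and the rest of $T$ is susceptible.
The symbols $\P$ and $\E$ refer to the randomness of both the tree and the
dynamics. We write $q(\lambda)$ for the probability of \emph{extinction}, the
event that no infected vertex is left after some finite time.

The process is built from independent exponential variables $\xi_v$ of rate
$\lambda$ and $D_v$ of rate $1$. The root recovers at time $D_\varnothing$.
Any other vertex $v$ is infected $\xi_v$ time units after its parent, provided
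that the parent has not yet recovered. In that case it recovers $D_v$ time
units after its parent does. The \emph{total progeny} $Z$ is the number of
vertices which are ever infected. The mean number of vertices infected by time
$t$ is at most $\sum_n(d\lambda t)^n/n!<\infty$. Moreover, decreasing the
$\xi_v$ can only increase $Z$. Therefore
\begin{equation}\label{eq:basic}
q(\lambda)=\P(Z<\infty),\qquad\text{and $q$ is non-increasing in $\lambda$.}
\end{equation}
Set
\[
\lambda_1=2d-1-2\sqrt{d(d-1)}\in(0,1),\qquad
\kappa=\frac{(1-\lambda_1)\pi}{2(d(d-1))^{1/4}}.
\]
Here is the main result.

\begin{theorem}\label{th:CE}
Suppose that $\E N^2<\infty$. There are constants $c_0,c_1>0$ such that, for
every $\lambda\in(\lambda_1,1)$,
\[
c_0\,e^{-\kappa/\omega}\le 1-q(\lambda)\le c_1\,e^{-\kappa/\omega},
\qquad\text{where }\omega=\sqrt{\lambda-\lambda_1}.
\]
\end{theorem}

This contains \cite[Theorem 1.2]{B14}, where the lower bound carries an
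additional factor $\omega^3<1$. The proof in \cite{B14} first shows that
$q(\lambda)<1$, by means of large deviations, an embedded branching process
and a pruning argument for Galton-Watson trees. It then studies the phase
portrait of a non-linear differential equation, estimates the initial slope of
the relevant solution, and converts this into estimates on $q(\lambda)$.
Kortchemski \cite{Kort} later gave a short proof of extinction at $\lambda_1$,
and Durrett, Junge and Tang \cite{DJT} a short computation of the threshold on
regular trees. We know of no other proof of the near-critical estimate.

We keep Bordenave's differential equation, and with it the idea of comparing
the solution with an exponentially growing sine wave. This idea goes back to
Brunet and Derrida \cite{BD}; see Mueller, Mytnik and Quastel \cite{MMQ} and
B\'erard and Gou\'er\'e \cite{BG} for rigorous uses of it. The proof becomes
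shorter for three reasons.
\begin{itemize}
\item The initial slope is exactly $\lambda(1-q(\lambda))$, so there is
nothing to convert. This identity can be read off the integral equations of
\cite{B14}, but is not used there.
\item We write the equation for $1-\E z^Z$. For $z<1$ its solution is trivially
positive, and our lower bound does not depend on $z$. Survival is thus a
conclusion of the proof. This device is the ghost field of percolation theory,
as in Aizenman and Barsky \cite{AB}.
\item In \cite{B14,BG}, the non-linearity is absorbed by lowering the
frequency of the sine, which costs a polynomial factor. We keep the frequency
and add one exponential term, as is customary for subsolutions of travelling
wave equations (see for instance \cite{Diek}). Sturm's Wronskian argument then
replaces the phase portrait.
\end{itemize}
The absence of a polynomial prefactor agrees with the case of branching
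Brownian motion with absorption. There, a precise equivalent was predicted by
Derrida and Simon \cite{DS} and proved probabilistically by Berestycki,
Berestycki and Schweinsberg \cite{BBS}.

As a complement, we recover the mean and the tail exponent of $Z$, found in
\cite[Theorems 1.3 and 1.4]{B14}. For $0<\lambda\le\lambda_1$, the polynomial
$X^2-(1-\lambda)X+\lambda(d-1)$ has real roots $0<\alpha\le\beta<1$.

\begin{theorem}\label{th:Z}
If $0<\lambda\le\lambda_1$, then
$\E Z=\frac{1}{d-1}\big(\frac{d}{1-\alpha}-1\big)$. If $0<\lambda<\lambda_1$,
then
\[
\sup\{r\ge1:\E Z^r<\infty\}
=\min\big(\beta/\alpha,\ \sup\{r\ge1:\E N^r<\infty\}\big).
\]
\end{theorem}

Under stronger moment assumptions, the precise tail of $Z$ is obtained in
\cite{Kort}.

\paragraph{The birth-and-assassination process}

In this model, every particle gives birth at the times of a Poisson process of
rate $\lambda$ for as long as it lives. The ancestor $\varnothing$ is born at
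time $0$ and dies at time $D_\varnothing$. Any other particle $v$ dies $D_v$
time units after its parent. The $D_v$ are exponential with rate $1$, and all
these variables and processes are independent. Again, $Z$ denotes the total
number of particles and $q(\lambda)$ the probability of extinction. On average
at most $e^{\lambda t}$ particles are born by time $t$, and speeding up the
Poisson processes can only increase $Z$. Hence \eqref{eq:basic} still holds.

\begin{theorem}\label{th:BA}
For the BA process, there are constants $c_0,c_1>0$ such that, for every
$\lambda\in(1/4,1)$,
\[
c_0\,e^{-\pi/(2\omega)}\le 1-q(\lambda)\le c_1\,e^{-\pi/(2\omega)},
\qquad\text{where }\omega=\sqrt{\lambda-1/4}.
\]
\end{theorem}

This contains \cite[Theorem 1.7]{B14}, whose two bounds have the prefactors
$\omega^3$ and $\omega^{-1}$.

Section \ref{sec:BA} treats the BA process and contains, in \S\ref{sub:comp},
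the two lemmas on which both near-critical estimates rest. Section
\ref{sec:CE} deduces Theorem \ref{th:CE} from these lemmas. Section
\ref{sec:Z}, which is not needed for the other results, proves Theorem
\ref{th:Z}.

Throughout, $\xi$ and $D$ are independent exponential variables of rates
$\lambda$ and $1$. For $z\in(0,1]$ we put $z^\infty=0$, \emph{also when
$z=1$}. By \eqref{eq:basic}, $\E z^Z$ then equals $q(\lambda)$ at $z=1$, and
tends to $q(\lambda)$ as $z\uparrow1$.

\section{Proof of Theorem \ref{th:BA}}\label{sec:BA}

\subsection{Differential equation for the generating function}

Let $Y(t)$ be the value of $Z$ when $D_\varnothing$ is set equal to $t$. It is
non-decreasing in $t$, and $Z=Y(D_\varnothing)$. A child $i$ of the ancestor,
born at time $\xi_i<t$, dies at age $t-\xi_i+D_i$. Hence
\begin{equation}\label{eq:rec}
Y(t)=1+\sum_{i:\,\xi_i<t}Y_i(t-\xi_i+D_i),
\end{equation}
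where the $Y_i$ are independent copies of $Y$, independent of the $\xi_i$ and
$D_i$. Fix $z\in(0,1]$ and define
\[
F(t)=1-\E z^{Y(t)},\qquad
p(t)=\E F(t+D)=e^t\!\int_t^\infty\! F(s)e^{-s}\,ds,\qquad
u(t)=\lambda\int_0^t p(s)\,ds.
\]
By \eqref{eq:rec} and the exponential formula for Poisson processes,
$F=1-ze^{-u}$. In particular $F$ is continuous, so $p'=p-F$ and $u$ is $C^2$.
Since $u'=\lambda p$, we obtain
\begin{equation}\label{eq:odeBA}
u''-u'+\lambda u=\lambda(u-1+ze^{-u}),\qquad
u(0)=0,\qquad u'(0)=\lambda(1-\E z^Z),\qquad u'\le\lambda.
\end{equation}

\subsection{Comparison for second order differential inequalities}
\label{sub:comp}

In this subsection $b$ and $\nu$ are arbitrary positive numbers, $u$ is any
$C^2$ function on $[0,\infty)$ with $u(0)=0$, and
\begin{equation}\label{eq:L}
Lu=u''-2bu'+(b^2+\nu^2)u.
\end{equation}

\begin{lemma}\label{le:up}
If $Lu\ge0$ and $u'\le\lambda$, then $u'(0)\le\lambda\,e^{2-\pi b/\nu}$.
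\end{lemma}

\begin{proof}
The function $y(t)=e^{bt}\sin(\nu t)/\nu$ solves $Ly=0$ with $y(0)=0$ and
$y'(0)=1$. By variation of constants,
\begin{equation}\label{eq:duh}
u(t)=u'(0)\,y(t)+\int_0^t y(t-s)\,Lu(s)\,ds.
\end{equation}
Let $\theta=\arctan(\nu/b)$ and $t_0=(\pi-2\theta)/\nu>0$. Then
$y'(t)=e^{bt}\sin(\nu t+\theta)/\sin\theta$ is positive on $[0,t_0]$, and
$y'(t_0)=e^{bt_0}$. Differentiating \eqref{eq:duh} at $t_0$ thus gives
$\lambda\ge u'(t_0)\ge u'(0)e^{bt_0}$. Finally $bt_0\ge\pi b/\nu-2$, because
$\theta\le\nu/b$.
\end{proof}

\begin{lemma}\label{le:low}
Suppose that $\nu\le b/2$. If $u>0$ on $(0,\infty)$ and $Lu\le Mu^2$ for some
$M>0$, then
\[
u'(0)\ge\frac{b^3}{64M}\,e^{-2-\pi b/\nu}.
\]
\end{lemma}

\begin{proof}
We exhibit a function $w$ which satisfies the opposite inequality and becomes
negative, and we show that $u$ cannot start below $w$.

\emph{Step one: the comparison function.} Let $\tau=\pi/\nu+2/b$ and
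$\eps=b^2/(64M)$. For $t\in[0,\tau]$, write $x=b(\tau-t)\ge0$ and set
\[
\phi(t)=\frac b\nu\sin(\nu t)+\big(e^{-x/2}-e^{-b\tau/2}\big),\qquad
w(t)=\eps\,e^{-x}\phi(t).
\]
We have $w(0)=0$ and $w'(0)\ge\eps b\,e^{-b\tau}$, which is the bound in the
statement. It is therefore enough to prove that $u'(0)\ge w'(0)$.

The term in brackets lies in $[0,1]$. As $2\nu/b\le1$, we have
$\frac b\nu\sin(2\nu/b)\ge2\sin1>1$, and so $w(\tau)<0$. Next, from
$|\sin(\nu t)|\le|\pi-\nu t|$ we get $|\phi|\le|x-2|+1\le4e^{x/4}$. Since
$\phi''+\nu^2\phi\ge\frac{b^2}4e^{-x/2}$, it follows that on $[0,\tau]$,
\[
Lw=\eps\,e^{-x}(\phi''+\nu^2\phi)\ge\frac{\eps b^2}{4}\,e^{-3x/2}
=16M\eps^2e^{-3x/2}\ge Mw^2.
\]

\emph{Step two: the Wronskian.} Suppose that $u'(0)<w'(0)$. Since
$w(\tau)<0<u(\tau)$, there is a first time $\sigma\in(0,\tau)$ at which $w=u$.
On $(0,\sigma)$ we have $w>u>0$, so $W=e^{-2bt}(w'u-wu')$ satisfies
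\[
W'=e^{-2bt}(u\,Lw-w\,Lu)\ge Me^{-2bt}\,uw\,(w-u)>0.
\]
As $W(0)=0$, we get $W(\sigma)>0$, that is $w'(\sigma)>u'(\sigma)$. This is
impossible, because $w-u$ is positive on $(0,\sigma)$ and vanishes at
$\sigma$.
\end{proof}

\subsection{End of the proof}

The left side of the equation in \eqref{eq:odeBA} is $Lu$ with $b=1/2$ and
$\nu=\omega$. Recall that $0\le u-1+e^{-u}\le u^2/2$ for $u\ge0$. For $z=1$ we
thus have $Lu\ge0$, and Lemma \ref{le:up} gives
$1-q(\lambda)\le e^{2-\pi/(2\omega)}$.

For $z<1$ we have $Lu\le\lambda u^2/2$, and $u>0$ on $(0,\infty)$ because
$F\ge1-z$. If $\omega\le1/4$, Lemma \ref{le:low} gives
$1-\E z^Z\ge(16\lambda)^{-2}e^{-2-\pi/(2\omega)}$. Letting $z\uparrow1$ proves
the lower bound for $1/4<\lambda\le5/16$. For larger $\lambda$ it follows,
after decreasing $c_0$, from $1-q(\lambda)\ge1-q(5/16)>0$. \qed

\section{Proof of Theorem \ref{th:CE}}\label{sec:CE}

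\subsection{Differential equation for the generating function}

For a measurable, locally bounded $f\ge0$ with $\E f(D)<\infty$, define
\[
Af(t)=\E\big[\1_{\{\xi<t\}}f(t-\xi+D)\big]
=\lambda\int_0^te^{-\lambda(t-s)}p(s)\,ds,
\qquad p(t)=e^t\!\int_t^\infty\! f(s)e^{-s}\,ds.
\]
The function $u=Af$ satisfies $u'=\lambda(p-u)$, while $p'=p-f$. Eliminating
$p$, we find
\begin{equation}\label{eq:A}
Lu:=u''-(1-\lambda)u'+\lambda(d-1)u=\lambda(du-f),\qquad
u(0)=0,\qquad u'(0)=\lambda\,\E f(D).
\end{equation}
If $f$ is continuous, then $u$ is $C^2$. In general $u'$ is locally Lipschitz
and the equation holds almost everywhere.

Let again $Y(t)$ be the value of $Z$ when $D_\varnothing=t$. The recursion
\eqref{eq:rec} holds for the same reason as before, with $i$ now running over
the $N$ children of the root. Fix $z\in(0,1]$, and let
$F(t)=1-\E z^{Y(t)}$ and $u=AF$. Both functions take values in $[0,1]$. Given
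$N$, the children contribute independently to \eqref{eq:rec}, so that
$F=1-z\,\E(1-u)^N$. In particular $F$ is continuous, and \eqref{eq:A} yields
\begin{equation}\label{eq:odeCE}
Lu=\lambda\,\E\big[Nu-1+z(1-u)^N\big],\qquad
u(0)=0,\qquad u'(0)=\lambda(1-\E z^Z).
\end{equation}
Moreover $u'=\lambda(p-u)\le\lambda$.

\subsection{End of the proof}

Let $\lambda_1<\lambda<1$. The operator $L$ has the form \eqref{eq:L} with
\[
b=\frac{1-\lambda}2,\qquad
\nu^2=\lambda(d-1)-b^2=\tfrac14(\lambda-\lambda_1)(\lambda_1^{-1}-\lambda).
\]
Thus $\pi b/\nu=g(\lambda)/\omega$, where
$g(\lambda)=\pi(1-\lambda)(\lambda_1^{-1}-\lambda)^{-1/2}$ is Lipschitz on
$[\lambda_1,1]$. Since $\lambda_1^{-1}-\lambda_1=4\sqrt{d(d-1)}$, we have
$g(\lambda_1)=\kappa$. Hence, for a constant $C$ depending only on $d$,
\begin{equation}\label{eq:kappa}
|\pi b/\nu-\kappa/\omega|\le C\omega\le C.
\end{equation}
To bound the right side of the equation in \eqref{eq:odeCE}, we use
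Bonferroni's inequalities
\[
0\le Nu-1+(1-u)^N\le\tfrac12N(N-1)u^2,\qquad u\in[0,1].
\]

\paragraph{Upper bound.} For $z=1$ we have $Lu\ge0$. By Lemma \ref{le:up} and
\eqref{eq:kappa},
\[
1-q(\lambda)\le e^{2-\pi b/\nu}\le e^{2+C}e^{-\kappa/\omega}.
\]

\paragraph{Lower bound.} Let $m=\E N(N-1)\in(0,\infty)$. For $z<1$ we have
$Lu\le\frac12\lambda mu^2$, and $u>0$ on $(0,\infty)$ because $F\ge1-z$. As
$\lambda\downarrow\lambda_1$, $\nu$ tends to $0$ and $b$ to a positive limit.
We may therefore choose $\lambda_*\in(\lambda_1,1)$ such that $\nu\le b/2$ for
all $\lambda\in(\lambda_1,\lambda_*]$. For these $\lambda$, we apply Lemma
\ref{le:low} and let $z\uparrow1$. With \eqref{eq:kappa}, this gives
\[
1-q(\lambda)\ge\frac{b^3}{32\,m\lambda^2}\,e^{-2-\pi b/\nu}
\ge c_0\,e^{-\kappa/\omega}.
\]
For $\lambda>\lambda_*$ we have $1-q(\lambda)\ge1-q(\lambda_*)>0$ by
\eqref{eq:basic}, and it suffices to decrease $c_0$. \qed

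\section{Proof of Theorem \ref{th:Z}}\label{sec:Z}

Let $0<\lambda\le\lambda_1$ and write $e_a(t)=e^{at}$. For $0\le a<1$, a direct
integration gives
\begin{equation}\label{eq:exp}
dAe_a=\rho(a)(e_a-e_{-\lambda}),\qquad
\rho(a)=\frac{\lambda d}{(1-a)(\lambda+a)}
=\frac{\lambda d}{\lambda d+(a-\alpha)(\beta-a)}.
\end{equation}
The solution of $Ly=0$ with $y(0)=0$ and $y'(0)=1$ is now
$y=(e_\beta-e_\alpha)/(\beta-\alpha)$, or $y(t)=te^{\alpha t}$ if
$\alpha=\beta$. It is non-negative, and \eqref{eq:duh} remains valid.

Let $Y^{(n)}(t)$ count the vertices contributing to $Y(t)$ whose generation is
at most $n$. Then $Y^{(0)}=1$, and \eqref{eq:rec} holds with $Y^{(n+1)}$ on
the left and copies of $Y^{(n)}$ on the right. The functions
$f_{r,n}(t)=\E[Y^{(n)}(t)^r]$ increase to $f_r(t)=\E[Y(t)^r]$, and
$\E Z^r=\E f_r(D)$.

\subsection{The first moment}

Here we follow \cite{B14}. The function $h=(de_\alpha-1)/(d-1)$ satisfies
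$h\ge e_\alpha\ge1$ and, by \eqref{eq:exp}, $h=1+dAh$. Since
$f_{1,n+1}=1+dAf_{1,n}$, induction and monotone convergence give $f_1\le h$ and
$f_1=1+dAf_1$. The difference $k=h-f_1$ solves $k=dAk$. By \eqref{eq:A}, we get
$Lk=0$ and $k(0)=0$, so $k$ is a multiple of $y$. But $0\le k\le h$, whereas
$y/h$ is unbounded. Hence $f_1=h$, and $\E Z=\E h(D)$ has the announced value.

\medskip
From now on, $\lambda<\lambda_1$ and $r>1$.

\subsection{Upper bound on the exponent}

Suppose that $\E Z^r<\infty$. Counting only the children of the root, we have
$\E[Z\mid N]\ge N\lambda/(1+\lambda)$, so $\E N^r<\infty$ by Jensen's
inequality. Next, \eqref{eq:rec} and the superadditivity of $x\mapsto x^r$
give $f_r\ge dAf_r$. By \eqref{eq:A}, the function $u=Af_r$ satisfies
$Lu\le0$, and \eqref{eq:duh} shows that $u\le u'(0)y=O(e_\beta)$. On the other
hand $f_r\ge f_1^r\ge e_{r\alpha}$, so that
$u(t)\ge\P(\xi<1)e^{r\alpha(t-1)}$ for $t\ge1$. Therefore $r\le\beta/\alpha$.

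\subsection{Lower bound on the exponent}

The multinomial expansions of \cite{B14} can be replaced by the following form
of Rosenthal's inequality \cite{Ros}.

\begin{lemma}\label{le:ros}
For every $\eta>0$ there is $C=C(r,\eta)$ such that any finite sum $S$ of
independent non-negative variables $X_i$ with finite $r$-th moments satisfies
\[
\E S^r\le(1+\eta)\sum_i\E X_i^r+C(\E S)^r.
\]
\end{lemma}

\begin{proof}
For $\delta\in(0,1)$ there is $C_1$ such that
$(x+s)^{r-1}\le(1+\delta)x^{r-1}+C_1s^{r-1}$ for all $x,s\ge0$. As $X_i$ is
independent of $S-X_i$, and $S-X_i\le S$,
\[
\E S^r=\sum_i\E[X_iS^{r-1}]
\le(1+\delta)\sum_i\E X_i^r+C_1\,\E S\;\E S^{r-1}.
\]
By Young's inequality, the last term is at most
$\delta\,\E S^r+C_2(\E S)^r$. Now choose $\delta$ with
$(1+\delta)/(1-\delta)\le1+\eta$.
\end{proof}

Suppose that $r<\beta/\alpha$ and $\E N^r<\infty$. Then $\rho(r\alpha)<1$, and
we fix $\eta>0$ such that $\rho_*=(1+\eta)\rho(r\alpha)<1$. We have
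$\E[Y^{(n+1)}(t)\mid N]\le(1+N)h(t)$. Lemma \ref{le:ros}, applied to the
truncated recursion conditionally on $N$, therefore gives
\[
f_{r,n+1}\le(1+\eta)\,dAf_{r,n}+C'e_{r\alpha}
\]
whenever $Af_{r,n}$ is finite, with $C'\ge1$ independent of $n$. By
\eqref{eq:exp} and induction, $f_{r,n}\le C'e_{r\alpha}/(1-\rho_*)$ for all
$n$. The same bound holds for $f_r$. Since $r\alpha<1$, we conclude that
$\E Z^r=\E f_r(D)<\infty$. \qed

\end{document}
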